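\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\pf}{pf}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title{Prime ideals of symmetric orbit closures\\ in the symplectic flag variety}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The symmetric subgroups $\GL_n$ and $\Sp_{2a}\times\Sp_{2n-2a}$ of $\Sp_{2n}$ have finitely many orbits on the variety of isotropic flags. The orbit closures are the universal degeneracy loci for symplectic vector bundles equipped with a flag and a splitting. Wyser conjectured rank conditions that describe them as sets.

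We determine the prime ideals of all these varieties. For $\GL_n$ the ideals are generated by explicit minors, and for $\Sp_{2a}\times\Sp_{2n-2a}$ by explicit minors and Pfaffians. The proofs rest on a criterion that reduces an equality of ideals to counting points on lines in the flag variety. It applies even to orbit closures that are not multiplicity-free.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $G$ be a connected complex reductive group with Borel subgroup $B$, and let $K$ be the fixed subgroup of an involution of $G$. Then $K$ has finitely many orbits on $G/B$. Their closures generalize Schubert varieties, whose ideals are known by work of Ramanathan \cite{Ram} and, in determinantal form, Fulton \cite{Ful}. Much less is known about the ideals of $K$-orbit closures. The following theorem of Marberg and Pawlowski covers the pair $(\GL_{2n},\Sp_{2n})$. We write $[k]=\{1,\dots,k\}$, and $M_{UU'}$ for the submatrix of $M$ with rows $U$ and columns $U'$.

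\begin{thm}[\cite{MP}]
Let $M_0$ be a skew-symmetric matrix, and let the invertible lower triangular matrices act by congruence. The ideal of the orbit closure of $M_0$ is generated by the Pfaffians $\pf(M_{UU})$ such that $U\subseteq[l]$ and $|U\cap[k]|>\rank (M_0)_{[k][l]}$ for some $k\le l$.
\end{thm}

Generators have been conjectured for the other symmetric subgroups of the general linear group \cite{MP2,WWY}. In this article we solve the problem for every symmetric subgroup of the symplectic group.

Set $N=2n$. Give $V=\CC^N$ a symplectic form $\omega$ whose matrix is antidiagonal. Let $G=\Sp(V)$, let $B\subset G$ be the upper triangular subgroup, and let $X=G/B$. Up to conjugacy, a symmetric subgroup $K$ is the stabilizer of both summands in a decomposition $V=V_+\oplus V_-$ of one of two kinds:
\begin{itemize}
\item \emph{Type CI:} the summands are Lagrangian, and $K\cong\GL_n$.
\item \emph{Type CII:} the summands are orthogonal to each other, and $K=\Sp(V_+)\times\Sp(V_-)$.
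\end{itemize}
Write $x=x_++x_-$ for the decomposition of $x \in V$, and put $\beta(x,y)=\omega(x_+-x_-,y)$. This form is symmetric in type CI and skew-symmetric in type CII. If $g\in G$ has columns $g_1,\dots,g_N$, let $M=[\beta(g_a,g_b)]$ and let $A^\pm_k$ be the matrix with columns $(g_1)_\pm,\dots,(g_k)_\pm$. The numbers
\begin{equation}\label{eq:ranks}
r(k,l)=\rank M_{[k][l]},\qquad p(k)=\rank A^+_k,\qquad q(k)=\rank A^-_k
\end{equation}
depend only on the $K$-orbit $O$ of $gB$. Let $I_O\subset\CC[G]$ be the prime ideal of the preimage of $\ol O$.

\begin{thm}[See Theorem~\ref{thm:CI}]\label{thm:A}
In type CI, the ideal $I_O$ is generated by
\begin{itemize}
\item[(a)] the minors of $A_k^+$ of size $p(k)+1$ and of $A^-_k$ of size $q(k)+1$, for all $k$, and
\item[(b)] the minors of $M_{[k][l]}$ of size $r(k,l)+1$, for $k+l<N$.
\end{itemize}
\end{thm}

\begin{thm}[See Theorem~\ref{thm:CII}]\label{thm:B}
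In type CII, the ideal $I_O$ is generated by the minors in (a) and the Pfaffians $\pf(M_{UU})$ such that $|U|$ is even, $U\subseteq[l]$, and $|U\cap[k]|>r(k,l)$ for some $k\le l$ with $k+l<N$.
\end{thm}

Wyser \cite{Wys} interpreted the varieties $\ol O$ as universal degeneracy loci and conjectured that rank inequalities describe them as sets. The theorems above give their reduced scheme structure, and the description as sets follows by taking zero loci. In type CI the closure order was determined by Gandini and Maffei \cite{GM}. Cohomology classes are computed in \cite{Wys,MP3}, and \cite{MP3} also describes the closures indexed by noncrossing clans in terms of Schubert varieties. To our knowledge, generators for the ideals of arbitrary orbit closures were not known in either type.

The orbit closures in type CII are multiplicity-free in the sense of Brion \cite{Bri}, whereas those in type CI need not be; see \cite[\S1]{Wys}. Type CI is accordingly the harder case. Our method compares leading coefficients along the fibers of the $\mathbb P^1$-bundles $G/B\to G/P_i$. It is related to geometric vertex decomposition \cite{KMY} and to Knutson's degenerations of Schubert patches \cite{Knu}. In type CI the induction passes through reducible varieties, and we control these with a combinatorial property of rank tables. That property has the role played in \cite[\S\S3.4--3.5]{MP} by the fact that the rank table of a monomial is the rank table of an orbit.

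We do not treat the symmetric subgroups of orthogonal groups. In type D, the analogous rank conditions do not even describe the orbit closures as sets \cite{Wys}.

\section{Preliminaries}

\subsection{Ideal sheaves on flag varieties}

In this subsection $G$ may be any connected reductive group, and $K$ any connected subgroup with finitely many orbits on $X=G/B$. Let $P_i\supset B$ be the minimal parabolic subgroups. We call the fibers of $\pi_i:X\to G/P_i$ the \emph{$i$-lines}.

For a $K$-orbit $O$, let $O^i$ be the dense orbit in $\pi_i^{-1}\pi_i(O)$. It contains a general point of every $i$-line that meets $O$. If $O$ is not open then $\dim O^i>\dim O$ for some $i$, since otherwise $\ol O$ is a union of $i$-lines for every $i$ and so equals $X$.

The map $\pi_i$ is a locally trivial $\mathbb P^1$-bundle. An ideal sheaf on $X$ has \emph{$i$-degree at most $d$} if, locally on $G/P_i$, it is generated by binary forms of degree $d$ with coefficients in $\cO_{G/P_i}$. For a closed set $Z\subseteq X$, let $I(Z)$ be its radical ideal sheaf. Let $Z^{i,d}$ be the closure of the union of the $i$-lines that meet $Z$ in more than $d$ points.

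\begin{prop}\label{prop:crit}
Let $\cF$ be a set of pairs $(J,Z)$, where $Z\subseteq X$ is closed and $K$-stable, and $J\subseteq I(Z)$ is a $K$-stable ideal sheaf that is nonzero if $Z\ne X$. Assume that for every $(J,Z)\in\cF$ and every $i$:
\begin{itemize}
\item[(a)] $J$ has $i$-degree at most $2$;
\item[(b)] for $d=0,1$ there is $(J_d,Z_d)\in\cF$ such that $J_d\subseteq J$, the $i$-degree of $J_d$ is at most $d$, and $Z_d\subseteq Z\cup Z^{i,d}$.
\end{itemize}
Then $J=I(Z)$ for all $(J,Z)\in\cF$.
\end{prop}

\begin{proof}
We show by descending induction on $\dim O$ that the equality holds along each orbit $O$, for all pairs at once. On the open orbit both sheaves are zero if $Z=X$, and both are the unit ideal otherwise.

Let $x$ lie in a non-open orbit $O$. Choose $i$ with $\dim O^i>\dim O$ and a point $gB\in O^i$ on the $i$-line through $x$. Fix $(J,Z)\in \cF$, and set $(J_d,Z_d)=(J,Z)$ for $d\ge2$. Consider the smooth map
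\[\mu:G\times P_i/B\to X,\qquad (h,uB)\mapsto huB.\]
Choose a coordinate $t$ on $P_i/B\cong\mathbb P^1$ for which the base point is $\infty$, and put $S=\cO_{G,g}$. For an ideal sheaf $L$, let $L'\subseteq S[t]$ be its pullback under $\mu$, and let $L^\infty\subseteq S$ be its pullback under $h\mapsto hB$.

Suppose $f\in I(Z)'$ has degree $d$ and leading coefficient $a$. The connected group $P_i$ acts on $\mu^{-1}(Z)$ by $u\cdot(h,\xi)=(hu^{-1},u\xi)$, so no component of $\mu^{-1}(Z)$ lies in $G\times\{\infty\}$. Hence, over a neighborhood of $g$, the homogenization of $f$ vanishes on all of $\mu^{-1}(Z)$. It follows that $a(h)=0$ if $hB\in Z$, and also if the $i$-line through $hB$ meets $Z$ in more than $d$ points. As $G\to X$ is smooth, and in particular open, we obtain $a\in I(Z_d)^\infty$.

By induction $I(Z_d)^\infty=J_d^\infty$. Since $J_d$ has $i$-degree at most $d$, some element of $J_d'\subseteq J'$ has the form $at^d+(\text{lower terms})$. Subtracting it from $f$ and repeating shows that $f\in J'$. Thus $J'=I(Z)'$. Since $\mu$ is flat and $x\in\mu(\{g\}\times\mathbb A^1)$, the stalks of $J$ and $I(Z)$ at $x$ agree.
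\end{proof}

\subsection{Isotropic flags}

From now on $G=\Sp(V)$. Write
\[k'=N-k,\qquad \ol a=N+1-a,\qquad \Gamma_i=\{i,i'\}\quad\text{for }i\in[n].\]
The points of $X$ are the complete flags $F_\bullet$ with $F_{k'}=F_k^\perp$. Along an $i$-line, the space $F_k$ is constant for $k\notin\Gamma_i$. For $k\in\Gamma_i$ it runs over all $k$-dimensional spaces between $F_{k-1}$ and $F_{k+1}$. Consequently, if $k\in\Gamma_i$ and $l\notin\Gamma_i$, then a general point of the line satisfies
\begin{equation}\label{eq:gen}
f(k)=\min\{f(k-1)+1,\ f(k+1)\}\qquad\text{for } f=p,\ q,\ r(\cdot,l).
\end{equation}

For $k\le j$, the number $r(k,j')$ is the rank of the map $F_k\to V/F_j$ given by $x\mapsto x_+-x_-\equiv 2x_+$. Projecting to $V_-$ shows that
\begin{equation}\label{eq:syl}
r(k,j')=\dim((F_k)_++F_j)-j\ \ge\ p(k)+q(j)-j,\quad\text{with equality if }k=j.
\end{equation}

A \emph{skew-symmetric clan} is an involution of $[N]$ that commutes with $a\mapsto\ol a$, together with a sign on each fixed point, such that $a$ and $\ol a$ have opposite signs. We use the known classification of orbits, restated by means of \eqref{eq:syl}.

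\begin{thm}[{\cite{MO,Yam}; see \cite[\S1]{Wys}}]\label{thm:class}
In both types, a $K$-orbit is determined by $p$, $q$, and the values $r(k,l)$ with $k+l<N$. In type CI the orbits are in bijection with the skew-symmetric clans.
\end{thm}

\section{Rank conditions}

\subsection{Minors and Pfaffians}

Let $\cA^\pm(k;m)$ be the ideal generated by the minors of $A_k^\pm$ of size $m+1$. For $k\le l$, let $\cM(k,l;m)=\cM(l,k;m)$ be the ideal generated by
\begin{itemize}
\item the minors of $M_{[k][l]}$ of size $m+1$, in type CI;
\item the Pfaffians $\pf(M_{UU})$ with $U\subseteq[l]$, $|U|$ even, and $|U\cap[k]|>m$, in type CII.
\end{itemize}
In either case the zero set of $\cM(k,l;m)$ is the locus where $\rank M_{[k][l]}\le m$. For Pfaffians this is proved in \cite[\S3.3]{MP}.

We regard these ideals as $K$-stable ideal sheaves on $X$. In terms of the tautological bundles, $\cA^\pm(k;m)$ is the image in $\cO_X$ of $\bigwedge^{m+1}F_k\otimes\bigwedge^{m+1}V_\pm^*$. Likewise $\cM(k,l;m)$ is the image of $\bigwedge^{m+1}F_k\otimes\bigwedge^{m+1}F_l$ in type CI, and of $\bigoplus_j\bigwedge^{m+1}F_k\otimes\bigwedge^jF_l$ in type CII. For a triple of functions $\rho=(r,p,q)$, define
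\[J_\rho=\sum_k\cA^+(k;p(k))+\sum_k\cA^-(k;q(k))+\sum_{k+l<N}\cM(k,l;r(k,l)).\]
We write $J_O$ when $\rho$ is the triple \eqref{eq:ranks} of an orbit $O$. Since $G\to X$ is smooth, Theorems~\ref{thm:A} and~\ref{thm:B} follow from the equality $J_O=I(\ol O)$.

For positions $x,y\in\{0,\dots,N\}^2$, put $\delta(y,x)=\max\{x_1-y_1,0\}+\max\{x_2-y_2,0\}$.

\begin{lem}\label{lem:step}
The ideals $\cA^\pm(k;m)$ and $\cM(x;m)$ weakly decrease with $m$. Moreover, $\cA^\pm(k;m)$ contains $\cA^\pm(k-1;m)$ and $\cA^\pm(k+1;m+1)$, and $\cM(y;m)$ contains $\cM(x;m+\delta(y,x))$.
\end{lem}

\begin{proof}
It suffices to change one parameter by one. Each containment is then either an inclusion of generating sets, or follows by expanding a minor or Pfaffian along one row or column.
\end{proof}

\begin{lem}\label{lem:anti}
If $k\le n$ and $s+t\ge k$, then $\cM(k,k';s+t-k)\subseteq\cA^+(k;s)+\cA^-(k;t)$.
\end{lem}

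\begin{proof}
Near a given flag, choose $k_+$ coordinates on $V_+$ and $k_-=k-k_+$ coordinates on $V_-$ that together restrict to a basis of $F_k^*$. Let $x_1,\dots,x_{k_+},y_1,\dots,y_{k_-}$ be the dual basis of $F_k$, and extend it to a local basis of $F_{k'}$. The matrix of $F_k\to V_+$ is block triangular with an identity block of size $k_+$. So $\cA^+(k;s)$ contains the coordinates of any wedge product of more than $s-k_+$ of the vectors $(y_b)_+$. Similarly, $\cA^-(k;t)$ contains the coordinates of any wedge product of more than $t-k_-$ of the vectors $(x_a)_-$.

The rows of a generator of $\cM(k,k';s+t-k)$ include more than $(s-k_+)+(t-k_-)$ basis vectors of $F_k$. By symmetry we may assume that more than $s-k_+$ of them are among the $y_b$. We have $\beta(x,y)=2\omega(x_+,y)-\omega(x,y)$, and $\omega$ vanishes on $F_k\times F_{k'}$. In type CI, Laplace expansion along the rows $y_b$ therefore puts the generator in $\cA^+(k;s)$.

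In type CII we have $\beta=2\omega_+-\omega$, where $\omega_+(x,y)=\omega(x_+,y_+)$. Hence
\[\pf(\beta|_U)=\sum_{T\subseteq U}\pm\pf(\omega|_T)\pf(2\omega_+|_{U\setminus T}).\]
A term vanishes if $T$ contains a vector of $F_k$. In every other term, the second factor is linear in the wedge product of the $(y_b)_+$ with $y_b\in U$, and so lies in $\cA^+(k;s)$.
\end{proof}

\begin{lem}\label{lem:deg}
A summand of $J_\rho$ whose indices $k,l$ avoid $\Gamma_i$ has $i$-degree $0$. Every other summand has $i$-degree at most $1$, except for $\cM(i,i;r(i,i))$ in type CI with $i<n$, which has $i$-degree at most $2$.
\end{lem}

\begin{proof}
Locally over $G/P_i$, the bundle $F_k$ is trivial if $k\notin\Gamma_i$. If $k\in\Gamma_i$, it is the sum of a trivial bundle and $\cO(-1)$, so its exterior powers are sums of copies of $\cO$ and $\cO(-1)$. When $k+l<N$, both $k$ and $l$ lie in $\Gamma_i$ only if $k=l=i<n$. In type CII the ideal $\cM(i,i;m)$ is the image of a direct sum of exterior powers of $F_i$, so its $i$-degree is still at most $1$.
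\end{proof}

This is enough to settle type CII.

\begin{thm}\label{thm:CII}
In type CII, one has $J_O=I(\ol O)$ for every orbit $O$.
\end{thm}

\begin{proof}
We apply Proposition~\ref{prop:crit} to the pairs $(J_O,\ol O)$. If $J_O=0$, then $O$ has the same ranks as the open orbit by semicontinuity, so $O$ is open by Theorem~\ref{thm:class}. By Lemma~\ref{lem:deg} we may take $(J_1,Z_1)=(J_O,\ol O)$. For $(J_0,Z_0)$ we take the pair attached to $O^i$. Semicontinuity gives $J_{O^i}\subseteq J_O$, and $Z_0\subseteq(\ol O)^{i,0}$ by definition. It remains to show that $J_{O^i}$ has $i$-degree $0$.

Let $(r,p,q)$ be the ranks of $O^i$, and let $J^\circ$ be the sum of the summands of $J_{O^i}$ whose indices avoid $\Gamma_i$. By \eqref{eq:gen} and Lemma~\ref{lem:step}, $J^\circ$ contains all the summands $\cA^\pm$. By \eqref{eq:syl} and Lemma~\ref{lem:anti}, it then contains each $\cM(k,k';r(k,k'))$. Another use of \eqref{eq:gen} and Lemma~\ref{lem:step} shows that it contains every summand $\cM(k,l;r(k,l))$ with exactly one index in $\Gamma_i$. Finally, if $i<n$ then $r(i,i)$ is even, so
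\[\cM(i,i;r(i,i))=\cM(i,i;r(i,i)+1)\subseteq\cM(i-1,i;r(i-1,i))\subseteq J^\circ.\]
Thus $J_{O^i}=J^\circ$.
\end{proof}

\subsection{Rank tables}

\emph{The rest of the article concerns type CI.} Call an integer-valued function on $\{0,\dots,N\}$ or $\{0,\dots,N\}^2$ \emph{unit-step} if increasing one argument by $1$ increases the value by $0$ or $1$. In two variables this is equivalent to $f(x)\le f(y)+\delta(y,x)$ for all $x,y$.

\begin{defn}
A \emph{table} is a triple $(r,p,q)$ of unit-step functions, in two, one, and one variables, that vanish whenever an argument is $0$ and satisfy
\begin{itemize}
\item[(T1)] $r(k,l)=r(l,k)$ and $r(k',l')=r(k,l)+N-k-l$;
\item[(T2)] $p(k')=p(k)+n-k$ and $q(k')=q(k)+n-k$;
\item[(T3)] $r(k,k')=p(k)+q(k)-k$.
\end{itemize}
Put $\sigma_a(l)=r(a,l)-r(a-1,l)$. The \emph{entries} of the table are the numbers $\epsilon(a,b)=\sigma_a(b)-\sigma_a(b-1)$. A table is
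\begin{itemize}
\item an \emph{orbit table} if $\epsilon(a,b)\ge0$ for all $a,b$;
\item a \emph{test table} if $\epsilon(a,b)\ge0$ for all $a\ne b$;
\item \emph{admissible} if $r(k,l)\ge p(k)+q(l)-n$ for all $k,l$.
\end{itemize}
\end{defn}

We order tables pointwise, and write $r_\rho,p_\rho,q_\rho$ for the components of $\rho$. A relation between tables holds \emph{off $\Gamma_i$} if it holds at all arguments with no coordinate in $\Gamma_i$.

By (T1) we have $r(a-1,a')=r(a,\ol a)-1$. Combined with (T3), this gives
\begin{equation}\label{eq:inc}
\bigl(p(a)-p(a-1)\bigr)+\bigl(q(a)-q(a-1)\bigr)=\sigma_a(\ol a-1)+\sigma_a(\ol a).
\end{equation}
The entries of an orbit table form the permutation matrix of an involution $z$ that commutes with $a\mapsto\ol a$. By \eqref{eq:inc}, the increments of $p$ and $q$ at $a$ are both $1$ if $z(a)<\ol a$, and both $0$ if $z(a)>\ol a$. If $z(a)=\ol a$, we give $a$ the sign $+$ or $-$ according as $p$ or $q$ increases. The involution $a\mapsto\ol{z(a)}$ with these signs is a skew-symmetric clan by (T2), and it determines the table.

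The ranks \eqref{eq:ranks} of a flag form an admissible orbit table. Indeed, (T1) and (T2) follow by taking orthogonal complements, and then (T3) and admissibility follow from \eqref{eq:syl}. The entries are nonnegative, as they are for the northwest ranks of any matrix. By Theorem~\ref{thm:class} and counting, orbits, orbit tables, and skew-symmetric clans correspond bijectively. We write $O_w$ for the orbit with table $w$. For any table $\rho$, the zero set $Z_\rho$ of $J_\rho$ consists of the flags whose table is at most $\rho$.

\begin{lem}\label{lem:E}
Let $\rho$ be admissible. Among the tables that are at most $\rho$ off $\Gamma_i$, there is a largest one, $E_i\rho$. It is admissible and agrees with $\rho$ off $\Gamma_i$. The ideal $J_{E_i\rho}$ is contained in $J_\rho$ and has $i$-degree $0$.
\end{lem}

\begin{proof}
Write $\rho=(r,p,q)$. Define $p^*$ and $q^*$ by changing $p$ and $q$ on $\Gamma_i$ so that \eqref{eq:gen} holds. These are unit-step functions satisfying (T2). Put $s(k,l)=p^*(k)+q^*(l)-n$.

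Call a position an \emph{anchor} if it is off $\Gamma_i$ or has the form $(k,k')$. Let $c=r$ on anchors of the first kind and $c=s$ on anchors of the second kind. These prescriptions agree where both apply. Set
\[r^*(x)=\min\{c(y)+\delta(y,x):y\text{ is an anchor}\}.\]
Since $\rho$ is admissible, $c\ge\max\{r,s\}$ on anchors. As $r$ and $s$ are unit-step, it follows that $r^*\ge\max\{r,s\}$ everywhere. So $r^*=c$ on anchors, and $r^*$ is the largest unit-step function that is at most $c$ there. It satisfies (T1) because $c$ does. Hence $E_i\rho=(r^*,p^*,q^*)$ is an admissible table. A table that is at most $\rho$ off $\Gamma_i$ has its last two components bounded by $p^*$ and $q^*$. By (T3) its first component is then at most $c$ on anchors, which proves maximality.

As $E_i\rho\ge\rho$, we have $J_{E_i\rho}\subseteq J_\rho$. Let $J^\circ$ be the sum of the summands of $J_{E_i\rho}$ whose indices avoid $\Gamma_i$. It contains all the summands $\cA^\pm$ by Lemma~\ref{lem:step}. By Lemma~\ref{lem:anti} it therefore contains $\cM(y;c(y))$ for every anchor with $y_1+y_2\le N$. If $x_1+x_2<N$, then the minimum defining $r^*(x)$ is attained at such an anchor, since a shortest lattice path to $x$ from any other anchor passes through some $(k,k')$. So $\cM(x;r^*(x))\subseteq J^\circ$ by Lemma~\ref{lem:step}, and $J_{E_i\rho}=J^\circ$.
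\end{proof}

For $i<n$, let $D_i\rho$ be obtained from $\rho$ by raising $r(i,i)$ to $\min\{r(i-1,i)+1,\ r(i+1,i)\}$ and adjusting $r(i',i')$ according to (T1). This is the largest table that is at most $\rho$ away from these two positions. Set $D_n\rho=\rho$. The operators $D_i$ preserve admissibility, and Lemmas~\ref{lem:step} and~\ref{lem:deg} show that
\begin{equation}\label{eq:D}
J_{D_i\rho}\subseteq J_\rho\quad\text{and}\quad J_{D_i\rho}\text{ has $i$-degree at most }1.
\end{equation}

\subsection{The closure order}

An orbit table has an \emph{arc at $i$} if $i<n$ and its involution satisfies $z(i)=i+1$.

\begin{lem}\label{lem:line}
Let $w$ be an orbit table and let $\ell$ be an $i$-line meeting $O_w$.
\begin{itemize}
\item[(a)] If $w$ has an arc at $i$, then two points of $\ell$ have table $w$, and all others have table $D_iw$.
\item[(b)] A general point of $\ell$ has table $E_iw$. In particular, $E_iw$ is an orbit table.
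\item[(c)] At most three orbit tables agree with $w$ off $\Gamma_i$. If there are three, then two are incomparable, and the third is the least table above both.
\end{itemize}
\end{lem}

\begin{proof}
(a) We have $r(i-1,i+1)=r(i-1,i-1)=r(i+1,i+1)-2$. So $F_{i+1}$ is the $\beta$-orthogonal sum of $F_{i-1}$ and a plane on which $\beta$ is nondegenerate. This plane has exactly two isotropic lines, which gives the asserted values at $(i,i)$. From $i-1$ to $i+1$, both $p$ and $q$ increase by $2$, and $r(\cdot,l)$ increases by $0$ or $2$ when $l\ne i$. Hence all values other than those at $(i,i)$ and $(i',i')$ are constant on $\ell$.

(b) Let $u\le E_iw$ be the table of a general point, with involution $z$. By \eqref{eq:gen} and (T3), the two tables can differ only if $i<n$, and only at $(i,i)$ and $(i',i')$. Suppose they do. Then the value $r_u(i,i)$ can be raised without violating the unit-step condition, so $z(i)>i\ge z(i+1)$. Equation \eqref{eq:gen} with $l=i-1$ excludes $z(i+1)<i$. Thus $u$ has an arc at $i$, which contradicts (a).

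(c) Partition $[N]$ into \emph{blocks}: the sets $C=\{i,i+1\}$ and $\ol C=\{i',i'+1\}$, and singletons. The values off $\Gamma_i$ determine the sum of the entries over any product of two blocks, and the total increments of $p$ and $q$ over any block.

Suppose $z(i)$ and $z(i+1)$ lie in different blocks. There are two ways to assign these blocks to $i$ and $i+1$. Each determines $z$, because for $a\in C$ we can then have $z(a)\in C$ only if $z(a)=a$, and $z(a)\in\ol C$ only if $z(a)=\ol a$. At most one element of $C$ carries a sign, and the total increments determine it. If $z(C)=C\ne\ol C$, there are again two possibilities.

If $z(C)=\ol C$, then either $C$ carries two equal signs and the table is unique, or there are three tables. These have signs $(+,-)$ on $C$, signs $(-,+)$ on $C$, and $z(i)=\ol{i+1}$. Their increments of $(p,q)$ at $i$ are $(1,0)$, $(0,1)$, and $(1,1)$, and their functions $r$ agree except at $(i,i')$ and $(i',i)$. The claim follows from (T3).
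\end{proof}

The next statement is a form of the description of the closure order in \cite{GM}. We include a short proof, by the standard induction of Richardson and Springer \cite{RS}.

\begin{prop}\label{prop:order}
If $w$ is an orbit table then $Z_w=\ol{O_w}$.
\end{prop}

\begin{proof}
Clearly $\ol{O_w}\subseteq Z_w$. We show that $v\le w$ implies $O_v\subseteq\ol{O_w}$, by descending induction on $\dim O_v$. If $O_v$ is open then $v=w$ by semicontinuity. Otherwise choose $i$ with $\dim O_{E_iv}>\dim O_v$. Since $E_iv\le E_iw$, induction gives $O_{E_iv}\subseteq\pi_i^{-1}\pi_i(\ol{O_w})$. So an $i$-line meeting $O_v$ contains a point of $\ol{O_w}$. Its table $u\le w$ agrees with $v$ off $\Gamma_i$. If $u=v$ we are done. Otherwise $E_iv\le w$, either because $u=E_iv$ or by Lemma~\ref{lem:line}(c). Then $O_v\subseteq\ol{O_{E_iv}}\subseteq\ol{O_w}$ by induction.
\end{proof}

\section{Prime ideals in type CI}

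We will apply Proposition~\ref{prop:crit} to a class of tables that contains the orbit tables and is closed under all $E_i$ and $D_i$. The difficulty is that $D_i$ does not preserve orbit tables. Section~\ref{sec:lower} constructs an operation on test tables that undoes $E_i$. Section~\ref{sec:ind} proves the main theorem, assuming a lemma on $D_i$ that is proved in Section~\ref{sec:key}.

\subsection{Lowering test tables}\label{sec:lower}

\begin{lem}\label{lem:lower}
Let $\tau$ be a test table and $\rho$ a table with $\tau\le\rho$ off $\Gamma_i$. Then some test table $\tau^-\le\rho$ agrees with $\tau$ off $\Gamma_i$. If $\tau$ is an orbit table, then $\tau^-$ can be taken to be an orbit table whose involution satisfies $z(i)>z(i+1)$.
\end{lem}

\begin{proof}
Write $\tau=(r,p,q)$ and set $r^-(x)=\max\{r(y)-\delta(x,y):y\text{ is off }\Gamma_i\}$. This is the smallest unit-step function that agrees with $r$ off $\Gamma_i$. It satisfies (T1), and $r^-\le r_\rho$. For $k\in\Gamma_i$ and all $l$, we have
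\begin{equation}\label{eq:low}
r^-(k,l)=\max\{r^-(k-1,l),\ r^-(k+1,l)-1\},\qquad\text{that is,}\qquad\sigma^-_k(l)\le\sigma^-_{k+1}(l).
\end{equation}

We first check the entries. By \eqref{eq:low}, both $\sigma_k^-(l)$ and $\sigma_{k+1}^-(l)$ are weakly increasing functions of their sum. So if the entries of $r^-$ in rows $k,k+1$ have a nonnegative total over an interval of columns, then the same holds for each of the two rows. By symmetry this also holds with rows and columns exchanged. Now use the blocks from the proof of Lemma~\ref{lem:line}(c). Over a product of two blocks, the entries of $r^-$ and $r$ have the same total. If this total is nonnegative, it follows that all entries of $r^-$ in the product are nonnegative. This covers every product of distinct blocks, and every product at all if $\tau$ is an orbit table.

The remaining off-diagonal entries are $\epsilon^-(k,k+1)=\epsilon^-(k+1,k)$ for $k\in\Gamma_i$. If they were negative, we would have $\sigma^-_k(k)=1$ and $\sigma^-_{k+1}(k)=0$, contrary to \eqref{eq:low}.

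It remains to choose $p^-(i)\le p_\rho(i)$ and $q^-(i)\le q_\rho(i)$, compatibly with the unit-step condition, so that their sum is $e:=r^-(i,i')+i$. The values at $i'$ are then given by (T2). Put
\[h=p(i-1)+q(i-1),\qquad s=p(i+1)-p(i-1),\qquad t=q(i+1)-q(i-1).\]
The smallest values allowed by the unit-step condition are $p_0=p(i-1)+\max\{s-1,0\}\le p_\rho(i)$ and $q_0=q(i-1)+\max\{t-1,0\}\le q_\rho(i)$.

Let $\gamma\le2$ be the total of the entries of $\tau$ over $C\times\ol C$. By (T1) we have $r(i+1,i'+1)=r(i-1,i'-1)+2$, and then (T3) gives $r(i-1,i'-1)+i=h+\frac{s+t+\gamma}2-1$. Applying \eqref{eq:low} in both coordinates, we find
\begin{align*}
e&=h+\max\bigl\{0,\ s+t-2,\ \tfrac{s+t+\gamma}2-1\bigr\},\\
p_0+q_0&=h+\max\bigl\{0,\ s+t-2,\ \tfrac{s+t+|s-t|}2-1\bigr\}.
\end{align*}
Suppose $s\ne t$. Then $i<n$ by (T2), so all entries of $\tau$ in $C\times\ol C$ are nonnegative. By \eqref{eq:inc}, we have $\epsilon(a,\ol a)=1$ whenever the increments of $p$ and $q$ at $a$ differ. Hence $\gamma\ge|s-t|$. As $\gamma\le 2$ and $\gamma\equiv s+t \pmod 2$, equality holds, and $e=p_0+q_0$. If $s=t$, then $e=p_0+q_0$ unless $s=t=1$ and $\gamma=2$.

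When $e=p_0+q_0$ we choose $(p_0,q_0)$. In the exceptional case we have $p_0+q_0+1=e\le p_\rho(i)+q_\rho(i)$, by (T3) for $\rho$. Then one of $(p_0+1,q_0)$ and $(p_0,q_0+1)$ works. The assertion about $z$ follows from \eqref{eq:low}.
\end{proof}

\subsection{The induction}\label{sec:ind}

\begin{defn}
An admissible table $\rho$ is \emph{good} if for every test table $\tau\le\rho$ there is an orbit table $w$ with $\tau\le w\le\rho$.
\end{defn}

Every orbit table is good. The following lemma is proved in Section~\ref{sec:key}.

\begin{lem}\label{lem:key}
Let $i<n$, let $w$ be an orbit table, and let $\tau\le D_iw$ be a test table. Then there is an orbit table $v\le w$ such that either $\tau\le v$, or $v$ has an arc at $i$ and $\tau\le D_iv$.
\end{lem}

\begin{thm}\label{thm:CI}
If $\rho$ is good then $J_\rho=I(Z_\rho)$. In particular, $J_O=I(\ol O)$ for every orbit $O$ in type CI.
\end{thm}

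\begin{proof}
We apply Proposition~\ref{prop:crit} to the pairs $(J_\rho,Z_\rho)$ with $\rho$ good, using $E_i\rho$ for $d=0$ and $D_i\rho$ for $d=1$. The containments of ideals and the degree bounds are Lemma~\ref{lem:deg}, Lemma~\ref{lem:E}, and \eqref{eq:D}. We must show that both tables are good, and verify the containments of zero sets.

Let $\tau\le E_i\rho$ be a test table. By Lemma~\ref{lem:lower} and the goodness of $\rho$, there is an orbit table $w$ with $\tau^-\le w\le\rho$. Then $\tau\le E_iw\le E_i\rho$. As $E_iw$ is an orbit table, $E_i\rho$ is good. If $\tau$ is the table of a flag, then that flag lies in $\ol{O_{E_iw}}$ by Proposition~\ref{prop:order}. Every $i$-line meeting $O_{E_iw}$ meets $O_w\subseteq Z_\rho$. Thus $Z_{E_i\rho}\subseteq(Z_\rho)^{i,0}$.

There is nothing to prove for $D_n$, so let $i<n$ and let $\tau\le D_i\rho$ be a test table. Lower $r_\tau(i,i)$ to $\max\{r_\tau(i-1,i),\ r_\tau(i+1,i)-1\}$, and adjust $r_\tau(i',i')$ according to (T1). This decreases only diagonal entries, so the result is a test table, and it is at most $\rho$. It therefore lies below an orbit table $w\le\rho$, and $\tau\le D_iw$.

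Take $v\le w$ as in Lemma~\ref{lem:key}. Either $\tau\le v\le\rho$, or $v$ has an arc at $i$ and $\tau\le D_iv\le D_i\rho$. In the second case $D_iv$ is an orbit table by Lemma~\ref{lem:line}(a). So $D_i\rho$ is good. If $\tau$ is the table of a flag, then that flag lies in $Z_\rho$ in the first case, and in $\ol{O_{D_iv}}$ in the second. By Lemma~\ref{lem:line}(a), every $i$-line meeting $O_{D_iv}$ has two points in $O_v\subseteq Z_\rho$. Thus $Z_{D_i\rho}\subseteq Z_\rho\cup(Z_\rho)^{i,1}$.

Proposition~\ref{prop:crit} now gives the first claim, and Proposition~\ref{prop:order} gives the second.
\end{proof}

\subsection{Relaxing a diagonal condition}\label{sec:key}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
We use induction on $w$ in the finite poset of orbit tables. Let $z$ be the involution of $w$.

\medskip\noindent\emph{Case 1: $z(j)<z(j+1)$ for some $j\le i-2$.}
Lemma~\ref{lem:lower} gives an orbit table $w^-<w$ that agrees with $w$ off $\Gamma_j$. We have $w^-<w\le E_jw^-$, and Lemma~\ref{lem:line}(c) allows no chain of three such tables. So $w=E_jw^-$.

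The positions $(i,i)$ and $(i',i')$ and all their neighbors are off $\Gamma_j$. Hence $\tau\le D_iw^-$ off $\Gamma_j$, and Lemma~\ref{lem:lower} gives a test table $\tau^-\le D_iw^-$ that agrees with $\tau$ off $\Gamma_j$. Let $v_0\le w^-$ be the table supplied by induction for $\tau^-$, and put $v=E_jv_0\le w$.

If $\tau^-\le v_0$ then $\tau\le v$. Otherwise $v_0$ has an arc at $i$ and $\tau\le E_jD_iv_0$. Then $v$ also has an arc at $i$, because the entry $\epsilon(i,i+1)$ depends only on values off $\Gamma_j$. In $E_jD_iv_0$, reset the values at $(i,i)$ and $(i',i')$ to those of $v_0$. The result is a table that agrees with $v_0$ off $\Gamma_j$, so it is at most $v$. Therefore $\tau\le E_jD_iv_0\le D_iv$.

\medskip\noindent\emph{Case 2: $z(1)>z(2)>\dots>z(i-1)$.}
If $\tau\le w$, take $v=w$. Otherwise $r_\tau(i,i)=r_{D_iw}(i,i)=r_w(i,i)+1$, which forces $z(i)>i$ and $c:=z(i+1)\le i$. If $c=i$ we again take $v=w$. So assume $c<i$. Since $z(c)=i+1$ and $z(i)>i$, we have
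\begin{equation}\label{eq:small}
z(a)<i\qquad\text{for }c<a<i.
\end{equation}

Let $\theta=(c,i)(\ol c,\ol i)$. Let $v$ be the orbit table with involution $\theta z\theta$ and with the signs of $w$ transported by $\theta$. It has an arc at $i$. The table $u=D_iv$ is the orbit table obtained by turning $i,i+1,\ol{i+1},\ol i$ into fixed points. We claim that
\begin{equation}\label{eq:claim}
\tau\le u\le D_iw.
\end{equation}
Since $\theta$ preserves $[i]$, we have $r_v(i,i)=r_w(i,i)$. So the claim implies $v\le w$ and finishes the proof.

We first list values on which $u$ and $D_iw$ agree. Let $L=\{c,\dots,i-1\}\cup\{i'+1,\dots,c'\}$. If $k\notin L$ then $\theta$ preserves $[k]$. So the functions $r$ of $u$ and $D_iw$ agree at $(k,l)$ when $k,l\notin L$. The values $p(k)$ and $q(k)$ agree for $k\notin L$ as well: their sum is determined by (T3), and their difference is the signed count of the signs in $[k]$. Finally, $z$ and $\theta z\theta$ have the same cycles contained in $[i-1]$, so the functions $r$ also agree when $k,l<i$. Thus \eqref{eq:claim} holds at all these arguments.

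By (T1) and (T2), it remains to check \eqref{eq:claim} for $r(k,l)$, $p(k)$, and $q(k)$ when $c\le k<i\le l$. We assert that both $\tau$ and $u$ satisfy
\begin{equation}\label{eq:ones}
\sigma_a(l)=1\qquad\text{for }c<a\le i\le l.
\end{equation}
For $u$ this follows from \eqref{eq:small}, since $i$ is a fixed point. For $\tau$, we use \eqref{eq:small} to get
\[r_\tau(i,i)-r_\tau(c,i)\ \ge\ r_w(i,i)+1-r_w(c,i)=i-c.\]
This proves \eqref{eq:ones} for $l=i$. It follows for $l>i$ because the entries $\epsilon(a,l)$ of $\tau$ with $a\le i<l$ are nonnegative.

By \eqref{eq:ones} and \eqref{eq:inc}, whenever $c\le k<i\le l$ both $\tau$ and $u$ satisfy
\begin{equation}\label{eq:forced}
r(k,l)=r(i,l)-(i-k),\qquad p(k)=p(i)-(i-k),\qquad q(k)=q(i)-(i-k).
\end{equation}
If also $l\in L$, then $c\le l'<i$, and (T1) and \eqref{eq:forced} give $r(i,l)=r(l',i')+i-l'=r(i,i')$. Put $x=(k,l)$. Let $y=(i,l)$ if $l\notin L$, and let $y=(i,i')$ if $l\in L$. In either case $\delta(x,y)=i-k$, and both tables satisfy $r(x)=r(y)-\delta(x,y)$. We already know that $r_\tau(y)\le r_u(y)=r_{D_iw}(y)$. Hence
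\[r_\tau(x)\le r_u(x)=r_{D_iw}(y)-\delta(x,y)\le r_{D_iw}(x),\]
where the last inequality is the unit-step condition. The same argument applies to $p(k)$ and $q(k)$, using their values at $i$. This proves \eqref{eq:claim}.
\end{proof}

\begin{ex}
Let $n=3$ and $i=2$. Let $w$ have involution $(1,3)(2,5)(4,6)$ and sign $+$ at $2$. Then $c=1$, and $u$ has involution $(1,6)$ and sign $+$ at $1$. The tables $w$ and $u$ are incomparable, and the proof shows that $Z_{D_2w}=\ol{O_w}\cup\ol{O_u}$. So relaxing the single condition $\beta|_{F_2}=0$ produces a reducible variety, whose rank ideal is nevertheless radical by Theorem~\ref{thm:CI}.
\end{ex}

\end{document}
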